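\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\begin{document}
\title[Instability of the canonical extension]{Instability of the canonical extension on Fano manifolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many numerical properties of a Fano manifold $X$ of dimension $n$ follow from slope semistability of one of two vector bundles. The first is the tangent bundle $T_X$. The second is its \emph{canonical extension}
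\[
0\rightarrow\cO_X\rightarrow\cE_X\rightarrow T_X\rightarrow0,
\]
whose extension class is $c_1(X)\in H^1(X,\Omega^1_X)$. Semistability of $T_X$ gives sharp bounds for anticanonical linear systems \cite{LZ}, while semistability of $\cE_X$ gives the Miyaoka--Yau inequality \cite{GKP}. Both bundles are semistable if $X$ is K\"ahler--Einstein \cite{Kob,Tian92}.

\smallskip

When $X$ has Picard number one, $T_X$ was long expected to be stable. This is true if the index is one \cite{Reid} or if $n\leq5$, and $T_X$ is semistable if $n=6$ \cite{PW,Hwang}. Kanemitsu \cite{Kan} disproved the general statement by examining the two-orbit varieties of Pasquier \cite{Pas}. Each of these has a tangent bundle that is either stable or not semistable. The second case occurs only for certain horospherical varieties, whose automorphism groups are not reductive.

The related conjecture of Odaka and Okada \cite{OO}, that Picard number one implies K-semistability, was disproved by Fujita \cite{Fuj17}. His examples also have nonreductive automorphism groups.

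Greb, Kebekus and Peternell asked whether, in Picard number one, (semi)stability of $T_X$ implies (semi)stability of $\cE_X$ \cite[Problem 6.6]{GKP}. Wu \cite{Wu} proved this for stability when the index divides $n$, and for semistability when the index divides $n+1$.

\smallskip

This note answers their question in the negative.

\begin{theorem}
\label{Main}There is a Fano manifold $X$ of Picard number one, dimension $21$ and index $7$ such that $T_X$ is semistable but not stable, and $\cE_X$ is not semistable.
\end{theorem}

This appears to be the first strictly semistable tangent bundle on a Fano manifold of Picard number one. The version of the question concerning stability also has a negative answer. That is much easier, and we deduce it from Kanemitsu's work in Remark \ref{Stable}.

The manifold in Theorem \ref{Main} is the member $m=5$ of a series. The later members show that neither of the two conjectures above can be repaired by assuming that the automorphism group is reductive.

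\begin{theorem}
\label{Full}For every $m\geq6$ there is a Fano manifold $X$ of dimension $(m+1)(m+2)/2$, with $\Pic X=\mathbb{Z}H$ and $-K_X=(m+2)H$, such that $H^0(X,T_X)\cong\mathfrak{sl}_2$ and $T_X$ is not semistable.

If $m\geq11$, the double cover of $X$ branched along a general member of $|2H|$ is a K-unstable Fano manifold of Picard number one with finite automorphism group.
\end{theorem}

Our construction is modeled on Pasquier's varieties of type $(B_m,\omega_{m-1},\omega_m)$, with their $\PP^2$-fibration replaced by a fibration in quadric threefolds. The idea of testing stability on the foliation defined by such a fibration is Kanemitsu's.

Section \ref{Review} recalls what we need about spinors. We construct the manifolds in Section \ref{Construction} and prove Theorem \ref{Main} in Section \ref{Slopes}. Section \ref{General} contains the proof of Theorem \ref{Full}. We work over $\CC$ throughout.

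\begin{remark}
Two neighboring questions are not decided here, both in Picard number one: whether stability of $T_X$ implies semistability of $\cE_X$, and whether $T_X$ can fail to be semistable when $X$ has no nonzero vector fields.
\end{remark}

\section{Spinor bundles on isotropic Grassmannians\label{Review}}

Fix $m\geq3$. Let $V=\CC^{2m+1}$ carry a nondegenerate quadratic form, and let $\Sigma$ be the spin representation of $\operatorname{Spin}(V)$. We write the positive roots as $e_i$ and $e_i\pm e_j$ for $i<j$, so that
\[
\omega_{m-1}=(1,\dots,1,0),\qquad\omega_m=\tfrac12(1,\dots,1).
\]
Let $Y$ and $Z$ be the varieties of isotropic subspaces of $V$ of dimensions $m-1$ and $m$. We regard $Z\subset\PP(\Sigma)$ as the variety of pure spinors. Here $\PP$ denotes the space of lines.

The group $\Pic Y$ is generated by the Pl\"ucker class $A$, which corresponds to $\omega_{m-1}$. One has
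\begin{equation}
\dim Y=\frac{(m-1)(m+4)}{2},\qquad-K_Y=(m+1)A;\label{Y}
\end{equation}
see for instance the tables in \cite{Kan}. Moreover $H^0(Y,A)=\Lambda^{m-1}V^*$ by the Borel--Weil theorem, and $H^0(Y,T_Y)=\mathfrak{so}(V)$ by \cite{Dem}. Since $Y$ is rational homogeneous, it is K\"ahler--Einstein, so $T_Y$ is semistable.

For $y\in Y$, let $S_y\subset\Sigma$ be the space of spinors annihilated by Clifford multiplication with every vector of $y$. It is two-dimensional. Its nonzero elements are the pure spinors of the maximal isotropic subspaces containing $y$. These spaces form a homogeneous bundle $S$, with weights $\frac12(1,\dots,1,\pm1)$ at the base point. Hence
\[
\det S^*=A,
\]
and $y\mapsto S_y$ is a closed embedding of $Y$ in $\Gr(2,\Sigma)$. The irreducible homogeneous bundle $\mathfrak{sl}(S)$ has highest weight $e_m$, which is not dominant. Thus
\begin{equation}
H^0(Y,\mathfrak{sl}(S))=0.\label{simple}
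\end{equation}

The variety $\Phi=\PP(S)$ is the flag variety $\{(y,z)\in Y\times Z:y\subset z\}$. Each fiber of $\Phi\rightarrow Z$ is a $\PP^{m-1}$ on which $A$ has degree one.

\begin{lemma}
\label{Linear}For a pure spinor $s$, the union of the planes $S_y$ containing $s$ is a linear subspace $P_s\subset\Sigma$ of dimension $m+1$. The map $y\mapsto S_y/\CC s$ identifies the fiber of $\Phi$ over $[s]$ with $\PP(P_s/\CC s)$.
\end{lemma}

\begin{proof}
The map in question is an injective morphism $\PP^{m-1}\rightarrow\PP(\Sigma/\CC s)$. It pulls $\cO(1)$ back to $\det S^*=\cO(1)$, so it is a linear embedding.
\end{proof}

By homogeneity, the spaces $P_s$ form a vector bundle over $Z$.

\section{A Fano manifold of Picard number one\label{Construction}}

Let $M=\CC^2$ with a nonzero form $\tau\in\Lambda^2M^*$. A form $\sigma\in\Lambda^2\Sigma^*$ restricts on $S$ to a section $\bar\sigma\in H^0(Y,A)$. Choose $\sigma$ general. Then $\bar\sigma$ is general, because $H^0(Y,A)$ is irreducible, and the divisor $D=\{\bar\sigma=0\}$ is smooth.

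Regard $\sigma+\tau$ as a $2$-form on $\Sigma\oplus M$, and define
\[
\tilde X=\bigl\{(y,\Lambda)\in Y\times\Gr(2,\Sigma\oplus M):\Lambda\subset S_y\oplus M,\ (\sigma+\tau)|_\Lambda=0\bigr\}.
\]
Let $\pi$ and $\varphi$ be the two projections, and put
\[
X=\varphi(\tilde X)\subset\Gr(2,\Sigma\oplus M).
\]
We write $H$ for the Pl\"ucker class on $X$, and use $H$ and $A$ also for their pullbacks. The group $\SL(M)$ acts on $\tilde X$ and on $X$.

Each fiber $Q_y$ of $\pi$ is a hyperplane section of $\Gr(2,S_y\oplus M)$. It is a smooth quadric threefold if $y\notin D$, and a quadric of rank four if $y\in D$. In particular all fibers are integral, and
\[
n=\dim\tilde X=\dim Y+3=\frac{(m+1)(m+2)}{2}.
\]

Let $E\subset\tilde X$ be the locus where $\Lambda\cap M\neq0$. If $\Lambda$ contains a nonzero $u\in M$, then isotropy forces $\Lambda\subset S_y\oplus\CC u$. So $\Lambda=\CC s\oplus\CC u$ for some $s\in S_y$. Therefore
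\[
E=\Phi\times\PP(M),\qquad\varphi(E)=Z\times\PP(M).
\]

\begin{lemma}
\label{Smooth}The varieties $X$ and $\tilde X$ are smooth, and $\varphi$ is the blowup of $X$ along $Z\times\PP(M)$, which has codimension $m$. The exceptional divisor is $E$, and $E\sim H-A$.
\end{lemma}

\begin{proof}
If $\Lambda\cap M=0$, then $S_y$ is the projection of $\Lambda$ to $\Sigma$. Thus $\varphi$ maps $\tilde X\setminus E$ isomorphically onto $X^\circ=X\setminus\varphi(E)$. Such a $\Lambda$ is the graph of a linear map $a\colon S_y\rightarrow M$. Writing $\det a=a^*\tau$, we get
\begin{equation}
X^\circ=\{(y,a):\det a=-\bar\sigma(y)\}\subset\Hom(S,M).\label{affine}
\end{equation}
This hypersurface is smooth over $Y$ where $a\neq0$. At points with $a=0$ it is a smooth variety because $D$ is smooth.

Now consider a point $\Lambda_0=\CC s_0\oplus\CC u_2$ of $\varphi(E)$. Choose $u_1\in M$ with $\tau(u_1,u_2)=1$, and $\xi\in\Sigma^*$ with $\xi(s_0)=1$. A standard affine chart of the Grassmannian around $\Lambda_0$ consists of the planes spanned by
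\[
s+xu_1\quad\text{and}\quad s'+x'u_1+u_2,\qquad\text{where }\xi(s)=1,\ \xi(s')=0,\ x,x'\in\CC.
\]
In this chart, $\tilde X$ is defined by
\[
s,s'\in S_y,\qquad x=-\sigma(s,s').
\]
So $x$ is determined and $x'$ is free.

By Lemma \ref{Linear}, the pairs $(s,s')$ that occur form the total space of a vector bundle $N$ of rank $m$ over $Z\cap\{\xi\neq0\}$, with fiber $P_s\cap\ker\xi$. Given $s$, the choice of $y$ is the choice of a line in that fiber containing $s'$. Hence $X$ is $N\times\CC$ in this chart, and $\tilde X$ is its blowup along $\{s'=0\}$.

Finally, the determinant of the projection $\Lambda\rightarrow S_y$ is a section of $H-A$. It equals $s\wedge s'$ in the chart, so it vanishes exactly on $E$, and to first order.
\end{proof}

The Picard group of the generic fiber of $\pi$ is generated by $H$. Since $\pi$ is flat with integral fibers, every vertical divisor is a pullback from $Y$. So $\Pic\tilde X=\mathbb{Z}H\oplus\mathbb{Z}A$, and Lemma \ref{Smooth} gives
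\[
\Pic X=\mathbb{Z}H.
\]
The Grassmann bundle $\Gr(2,S\oplus M)\rightarrow Y$ has relative anticanonical class $4H-2A$, and $\tilde X$ is a divisor of class $H$ in it. By adjunction and (\ref{Y}),
\[
-K_{\tilde X}=3H-2A+(m+1)A=(m+2)H-(m-1)E.
\]
Thus $-K_X=(m+2)H$, and $X$ is a Fano manifold of Picard number one and index $m+2$.

\section{Slopes of the tangent bundle and its extension\label{Slopes}}

Let $U\subset X^\circ$ be the set where $a\neq0$ in (\ref{affine}). Its complement in $X$ has components of codimensions $m$ and $4$, so stability may be tested on $U$. For a torsion-free sheaf $\cG$ on $U$ with $c_1(\cG)=kH$, we write $\deg\cG=k$ and $\mu(\cG)=k/\operatorname{rk}\cG$.

The map $\pi\colon U\rightarrow Y$ is smooth and surjective with connected fibers, and $\pi^*A=H$ on $U$. Let $\cF$ be its relative tangent bundle:
\begin{equation}
0\rightarrow\cF\rightarrow T_U\rightarrow\pi^*T_Y\rightarrow0.\label{sequence}
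\end{equation}
Then $\deg\pi^*T_Y=m+1$ and $\deg\cF=1$, so
\begin{equation}
\mu(\cF)=\frac13,\qquad\mu(T_X)=\frac{2}{m+1},\qquad\mu(\pi^*T_Y)=\frac{2(m+1)}{(m-1)(m+4)}.\label{mu}
\end{equation}
By (\ref{affine}), $\pi$ is a principal $\SL(M)$-bundle over $Y\setminus D$. We use this to treat both ends of (\ref{sequence}).

\begin{lemma}
\label{Ends}The bundle $\cF$ is stable, and $\pi^*T_Y$ is semistable.
\end{lemma}

\begin{proof}
The action gives an equivariant map $j\colon\mathfrak{sl}(M)\otimes\cO_U\rightarrow\cF$ that is generically an isomorphism. Since $H^0(U,\cO_U)=\CC$, composition with $j$ embeds $\Hom(\cF,\cO_U)$ as a submodule of the irreducible module $\mathfrak{sl}(M)^*$. If it were the whole module, then $j$ would have a left inverse and so be an isomorphism. This contradicts $\deg\cF=1$. Hence $\Hom(\cF,\cO_U)=0$.

Let $\cG$ be a torsion-free quotient of $\cF$ of rank $r>0$. It has $r$ generically independent sections, so $\deg\cG\geq0$. If $\deg\cG=0$, their determinant vanishes on no divisor. Then $\cG$ is trivial outside codimension two, which gives a nonzero map $\cF\rightarrow\cO_U$. So $\deg\cG\geq1$. Every subsheaf of $\cF$ of rank one or two therefore has degree at most zero, and $\cF$ is stable.

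Next let $\cG\subset\pi^*T_Y$ be the maximal destabilizing subsheaf. It is unique, hence $\SL(M)$-invariant, so over $Y\setminus D$ it descends to a subsheaf of $T_Y$. Extend the latter to a saturated subsheaf $\cG_Y\subset T_Y$. Since $\pi$ is flat, $\pi^*\cG_Y$ is saturated. It agrees generically with $\cG$, so it equals $\cG$. If $c_1(\cG_Y)=kA$, then $\deg\cG=k$. Semistability of $T_Y$ now gives $\mu(\cG)\leq\mu(\pi^*T_Y)$.
\end{proof}

\begin{lemma}
\label{Lift}The inclusion $\cF\subset T_U$ lifts to an inclusion $\cF\subset\cE_X|_U$.
\end{lemma}

\begin{proof}
On $U$, the line bundle $-K_X$ is a pullback from $Y$. So the extension class of $\cE_X|_U$ comes from $H^1(U,\pi^*\Omega^1_Y)$. The composition $\pi^*\Omega^1_Y\rightarrow\Omega^1_U\rightarrow\cF^*$ is zero. Hence the class vanishes in $H^1(U,\cF^*)$, and the extension splits over $\cF$.
\end{proof}

Now take $m=5$, so that $X$ has dimension $21$ and index $7$. All three slopes in (\ref{mu}) equal $1/3$. By Lemma \ref{Ends}, $T_U$ is an extension of semistable bundles of equal slope, so $T_X$ is semistable. The subbundle $\cF$ shows that it is not stable. By Lemma \ref{Lift}, $\cE_X$ has a subsheaf of slope
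\[
\frac13>\frac{7}{22}=\mu(\cE_X).
\]
This proves Theorem \ref{Main}.

\begin{remark}
\label{Stable}Stability of the tangent bundle does not imply stability of the canonical extension either. Let $X_0$ be Pasquier's horospherical variety of type $G_2$. It has Picard number one, dimension $7$ and index $4$, and Kanemitsu proved that $T_{X_0}$ is stable \cite{Kan}.

By the description in \cite[Section 2]{Kan}, the blowup of the five-dimensional closed orbit is a $\PP^2$-bundle over a fivefold of index $3$. Its exceptional divisor has class $H-A$, where $H$ and $A$ are the two ample generators. So the relative tangent bundle on the open orbit has rank $2$ and degree $1$. It lifts to $\cE_{X_0}$ by the proof of Lemma \ref{Lift}. Since $\mu(\cE_{X_0})=4/8$, the bundle $\cE_{X_0}$ is not stable.
\end{remark}

\section{The general case: $m\geq6$\label{General}}

For $m\geq6$, formula (\ref{mu}) gives $\mu(\cF)>\mu(T_X)$. So $T_X$ is not semistable, and by Lemma \ref{Ends} the sequence (\ref{sequence}) is its Harder--Narasimhan filtration.

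\smallskip

\emph{Vector fields.} Let $v\in H^0(X,T_X)$. Its flow preserves the Harder--Narasimhan filtration, so $[v,\cF]\subset\cF$. Hence $d\pi(v)$ is constant on the fibers of $U\rightarrow Y$ and descends to some $v_Y\in H^0(Y,T_Y)=\mathfrak{so}(V)$. Since $\tilde X$ is the closure of the graph of $\pi|_U$, the pair $(v_Y,v)$ defines a vector field $\tilde v$ on $\tilde X$. It is tangent to the exceptional divisor $E$.

The flow of $\tilde v$ permutes the singular fibers of $\pi$, so $v_Y$ is tangent to $D$. In other words, $\bar\sigma\in\Lambda^{m-1}V^*$ is an eigenvector of $v_Y$. The eigenvalue is zero, because the invariant quadratic form does not vanish at the general vector $\bar\sigma$. By \cite{AVE}, if an irreducible representation of a simple group has dimension greater than that of the group, then a general vector has finite stabilizer. This applies to $\Lambda^{m-1}V^*$, so $v_Y=0$.

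Thus $\tilde v$ is tangent to the fibers of $\pi$. By (\ref{simple}), its restriction to $E$ lies in
\[
H^0(E,T_{E/Y})=H^0(Y,\mathfrak{sl}(S))\oplus\mathfrak{sl}(M)=\mathfrak{sl}(M).
\]
After subtracting an element of $\mathfrak{sl}(M)$, we may assume that $\tilde v$ vanishes on $E$. A vector field on a smooth quadric threefold that vanishes on a hyperplane section is zero. So $\tilde v=0$, and
\[
H^0(X,T_X)=\mathfrak{sl}(M).
\]

\smallskip

\emph{The double cover.} Let $\rho\colon X'\rightarrow X$ be the double cover branched along a general $B\in|2H|$. Then $-K_{X'}=(m+1)\rho^*H$. The ramification divisor is ample and isomorphic to $B$, so the Lefschetz theorem gives $\Pic X'\cong\Pic B\cong\mathbb{Z}$. We also have the eigenspace decomposition
\[
\rho_*T_{X'}=T_X(-\log B)\oplus T_X(-H).
\]
The second summand has no nonzero sections, since $h^0(H)>3=h^0(T_X)$.

A section of the first summand is an element of $\mathfrak{sl}(M)$ tangent to $B$. Fix $y\notin D$. For general $B$, the surface $B\cap Q_y$ is a smooth quartic del Pezzo surface, which has no nonzero vector fields. So the section vanishes on $B\cap Q_y$, and hence on $Q_y$. As $\SL(M)$ has a free orbit in $Q_y$, the section is zero. Therefore $H^0(X',T_{X'})=0$, and the linear algebraic group $\operatorname{Aut}X'$ is finite.

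\smallskip

\emph{K-instability.} We use the valuative criterion of Fujita and Li \cite{Fuj19,Li}. If $X'$ is K-semistable, then the log discrepancy of every prime divisor $E'$ over $X'$ is at least
\[
\mathsf{S}(E')=\frac{1}{(-K_{X'})^n}\int_0^\infty\operatorname{vol}(-K_{X'}-xE')\,dx.
\]
Since $B$ is transverse to $\varphi(E)$, the preimage $\rho^{-1}(\varphi(E))$ is smooth and irreducible of codimension $m$. Its blowup is $X'\times_X\tilde X$. Let $E'$ be the exceptional divisor, which has log discrepancy $m$.

For $0\leq t\leq1$, the class $H-tE=(1-t)H+tA$ is nef. Hence
\[
\mathsf{S}(E')\geq(m+1)\int_0^1f(t)\,dt,\qquad\text{where}\quad f(t)=\frac{(H-tE)^n}{H^n}.
\]
We have $f(0)=1$ and $f(1)=0$. So the integral is the mean of $t$ for the probability density $-f'(t)$, which is proportional to $E\cdot(H-tE)^{n-1}$.

On $E=\Phi\times\PP(M)$, the class $H-tE$ has degree $1-t$ on the second factor. On the first factor it corresponds to the weight
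\[
(1-t)\omega_m+t\omega_{m-1}=\tfrac12(1+t,\dots,1+t,1-t).
\]
By the Weyl dimension formula, its top self-intersection on $\Phi$ is a constant times the product of its pairings with the positive roots outside the Levi subgroup. These roots are $e_i+e_j$ for $i<j<m$, the roots $e_i$ and $e_i\pm e_m$ for $i<m$, and $e_m$. Thus, in the variable $r=1-t$, the density is proportional to
\[
r^2(1-r)^{m-1}\Bigl(1-\frac r2\Bigr)^{m(m-1)/2},\qquad0\leq r\leq1.
\]

Extend this by zero for $r>1$, and put $\lambda=(m-1)(m+4)/4$. Since $(1-x)e^x$ decreases on $[0,1]$, the density is $r^2e^{-\lambda r}$ times a nonincreasing function. By Chebyshev's integral inequality, the mean of $r$ is at most its mean for the density proportional to $r^2e^{-\lambda r}$, which is $3/\lambda$. Therefore
\[
\mathsf{S}(E')\geq m+1-\frac{12(m+1)}{(m-1)(m+4)}.
\]
The right side exceeds $m$ when $m\geq11$, so $X'$ is K-unstable. This proves Theorem \ref{Full}.

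\end{document}
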